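\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\eps}{\varepsilon}
\newcommand{\thr}{\vartheta}
\newcommand{\rd}{\bar\delta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Tight Hamilton Cycles in Quasirandom $k$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
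We determine minimum-degree thresholds for tight Hamilton cycles in quasirandom $k$-graphs of every uniformity $k\ge4$. Our $k$-graphs have density at least $p$ on the cliques of every system of $(k-2)$-tuples. For $k=3$ this is one-sided linear quasirandomness, under which Shu found the codegree threshold. Let $a$ be the smaller root of $a^k+(1-a)^k=p$, and let $p_0=(1-p_0)^k$. We prove that the codegree threshold is $1/k$ for $1/k\le p\le p_0$ and $a^{k-1}$ for $p>p_0$. For $1\le d\le k-2$, the $d$-degree threshold is $a$ whenever $a<p$. In all other cases the threshold is at least $p$. Under the two-sided form of the density condition, we determine the threshold for every $k\ge4$, every degree type and every $p\in(0,1)$.
\end{abstract}

\section{Introduction}

\subsection{Background}

Extremal constructions for hypergraphs often contain large sets with very few edges. Erd\H os and S\'os~\cite{ES} initiated the study of extremal problems in which this is forbidden by a hereditary density condition. We consider how far such a condition lowers the minimum degree that forces a spanning cycle.

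A \emph{tight Hamilton cycle} in a $k$-graph $H$ is a cyclic ordering of $V(H)$ in which every $k$ consecutive vertices form an edge. For $1\le d\le k-1$, let $\delta_d(H)$ be the least number of edges containing a $d$-set, and put $\rd_d(H):=\delta_d(H)/\binom{n-d}{k-d}$, where $n=|V(H)|$. Thus $\rd_1(H)\ge\dots\ge\rd_{k-1}(H)$. The case $d=k-1$ is the \emph{minimum codegree}. Without a density condition, the codegree threshold is $1/2$ for every $k$, by a theorem of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

Hypergraphs have many inequivalent notions of quasirandomness~\cite{Towsner}. We use the following one, from the family considered by Reiher, R\"odl and Schacht~\cite{Mantel}. Put $\cQ:=\binom{[k]}{k-2}$. For a family $\cA=(A_I)_{I\in\cQ}$ with $A_I\subseteq V(H)^I$, let
\[
 \cK(\cA):=\{x\in V(H)^k: x_I\in A_I\text{ for all }I\in\cQ\},
\]
and let $e_H(\cA)$ count the tuples in $\cK(\cA)$ whose entries form an edge.

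\begin{definition}
An $n$-vertex $k$-graph $H$ is \emph{$(p,\mu)$-dense} if $e_H(\cA)\ge p|\cK(\cA)|-\mu n^k$ for all $\cA$. It is \emph{$(p,\mu)$-quasirandom} if, in addition, $e_H(\cA)\le p|\cK(\cA)|+\mu n^k$ for all $\cA$. It is \emph{linearly $(p,\mu)$-dense} if the first inequality holds whenever $\cK(\cA)$ is a product $X_1\times\dots\times X_k$ of vertex sets.
\end{definition}

Let $\thr_{k,d}(p)$ be the infimum of those $\alpha$ for which there are $\mu>0$ and $n_0$ such that every $(p,\mu)$-dense $k$-graph $H$ on at least $n_0$ vertices with $\rd_d(H)\ge\alpha$ has a tight Hamilton cycle. Define $\thr^{\rm qr}_{k,d}(p)$ and $\thr^{\rm lin}_{k,d}(p)$ in the same way for quasirandom and for linearly dense $k$-graphs. Then
\begin{equation}\label{eq:trivial}
 \thr^{\rm qr}_{k,d}(p)\le\thr_{k,d}(p)\le\thr^{\rm lin}_{k,d}(p)
 \qquad\text{and}\qquad \thr^{\rm qr}_{k,d}(p)\le p,
\end{equation}
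the last because a minimum degree cannot exceed the average degree.

For $k=3$, density and linear density coincide. Answering questions of Ara\'ujo, Piga and Schacht~\cite{APS1}, Lin, Wang and Zhou~\cite{LWZ} determined $\thr_{3,1}(p)$ for $p>1/3$, and found the sharp simultaneous bound on density and codegree. Chen, Han and Liu~\cite{CHL} proved that $\thr_{3,2}(p)\le1/3$ for all $p>0$. Shu~\cite{Shu} determined the whole function $\thr_{3,2}$, which has four branches and two jumps.

For general $k$, Ara\'ujo, Piga and Schacht~\cite{APS2} proved that any positive relative vertex degree suffices under certain stronger density conditions, which also test sets of $(k-1)$-tuples. The condition above is the strongest one in the family that does not test such sets. For it they showed that $\thr_{k,d}(p)>0$ for all $p<1$. To our knowledge, no value of $\thr_{k,d}(p)$ with $k\ge4$ and $0<p<1$ was known.

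\subsection{Our results}

Shu~\cite[Section~8]{Shu} asked for analogues of his theorem in higher uniformity and for other degree types. Put
\[
 \varphi(t):=t^k+(1-t)^k .
\]
For $2^{1-k}<p<1$, let $a=a(p)\in(0,1/2)$ be the solution of $\varphi(a)=p$. Let $p_0,p_1\in(0,1/2)$ be the solutions of
\[
 p_0=(1-p_0)^k,\qquad p_1=\varphi(p_1).
\]
For $k\ge4$ we have $1/k<p_0<p_1$, and $a(p)<p$ if and only if $p>p_1$. Both $p_0$ and $p_1$ are $(1+o(1))(\log k)/k$ as $k\to\infty$.

\begin{theorem}[Threshold theorem]\label{thm:main}
Let $k\ge4$. Then
\[
 \thr_{k,k-1}(p)=
 \begin{cases}
  1/k, & 1/k\le p\le p_0,\\
  a(p)^{k-1}, & p_0<p<1,
 \end{cases}
\]
and $\thr_{k,d}(p)=a(p)$ for $1\le d\le k-2$ and $p_1<p<1$. For all other pairs $(d,p)$ we have $\thr_{k,d}(p)\ge p$.
\end{theorem}

Thus the threshold is determined whenever it is smaller than the density. For quasirandom $k$-graphs we obtain the full answer.

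\begin{theorem}[Complete thresholds for quasirandom $k$-graphs]\label{thm:qr}
Let $k\ge4$ and $1\le d\le k-2$. Then
\[
 \thr^{\rm qr}_{k,k-1}(p)=
 \begin{cases}
  p, & 0<p\le 1/k,\\
  1/k, & 1/k< p\le p_0,\\
  a(p)^{k-1}, & p_0<p<1,
 \end{cases}
 \qquad
 \thr^{\rm qr}_{k,d}(p)=
 \begin{cases}
  p, & 0<p\le p_1,\\
  a(p), & p_1<p<1.
 \end{cases}
\]
\end{theorem}

For $k=3$, the expression $a(p)^{k-1}$ is the last branch of Shu's function, but there it is valid only for $p>p_1=1/3$. On $(p_0,p_1]$ his threshold is governed by a barrier with two pockets. Theorem~\ref{thm:main} shows that this branch and the jump at $p_1$ disappear when $k\ge4$. For example, $\thr_{4,3}$ falls from $1/4$ to about $0.022$ at $p_0\approx0.2755$ and is continuous afterwards.

It was asked in~\cite{APS1} whether density and relative codegree above $1/4$ force a tight Hamilton cycle in a $3$-graph. The correct constant for $3$-graphs is $p_0\approx0.3177$~\cite{LWZ,Shu}. In higher uniformity the answer is simpler.

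\begin{corollary}[Diagonal thresholds]
Let $k\ge4$ and $p,\alpha>1/k$. If $\mu$ is sufficiently small, then every sufficiently large $(p,\mu)$-dense $k$-graph $H$ with $\rd_{k-1}(H)\ge\alpha$ has a tight Hamilton cycle. For $1\le d\le k-2$, the same holds with $\rd_d$ in place of $\rd_{k-1}$ and $p_1$ in place of $1/k$. Both constants are best possible.
\end{corollary}

Finally, we find the order of the threshold under linear density. It shows that the formula $a(p)^{k-1}=\Theta_k((1-p)^{k-1})$ cannot hold under that weaker assumption, and that the quadratic decay of $\thr^{\rm lin}_{3,2}$ near $p=1$ is special to $3$-graphs.

\begin{proposition}\label{prop:linear}
For every $k\ge4$ there are $c_k,C_k>0$ such that $c_k(1-p)\le\thr^{\rm lin}_{k,d}(p)\le C_k(1-p)$ for all $1\le d\le k-1$ and $0<p<1$.
\end{proposition}

\subsection{Proof strategy}

Following~\cite{LWZ,Shu}, we use the Hamilton frameworks of Lang and Sanhueza-Matamala~\cite{LS}, and we colour each $(k-1)$-set by its tight component. In place of a regular partition we use an ultraproduct. There each colour has a local density, and almost every $k$-set has a \emph{dominant} colour.

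\paragraph{Connectivity and space.}
For $p\ge1/k$, all but at most one of the $k$-subsets of a typical $(k+1)$-set have the same dominant colour. We show that such a colouring has one main colour, the others being confined to almost disjoint vertex sets called pockets. Since $k-2\ge2$, a $(k-2)$-set can meet two different pockets. We use this to find $(k-2)$-sets which see only the main colour, and these attach every vertex to the main component. A perfect fractional matching then follows by duality.

\paragraph{Aperiodicity.}
The ordered edges of a component split into classes that are permuted by $S_k$. Using Ramsey's theorem, we show that a component which is dominant on a set of positive measure has only one class.

\paragraph{Paper organisation.}
Section~\ref{sec:con} contains the constructions. Section~\ref{sec:red} reduces the upper bounds to a local statement and completes the proof of Proposition~\ref{prop:linear}. Section~\ref{sec:tools} sets up the limit. In Section~\ref{sec:local} we derive the local statement from a canonical component theorem, which is proved in Section~\ref{sec:can}. Throughout, $k\ge4$. The $(k-1)$-subsets of a $k$-set are its \emph{faces}, and $S+v$ and $S-v$ denote the addition and deletion of a vertex.

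\section{Constructions}\label{sec:con}

\begin{lemma}[Concentration]\label{lem:conc}
Give independent random labels to the $(k-1)$-subsets and $k$-subsets of an $n$-set. Suppose that, for each $k$-set $e$, the event $e\in E(H)$ is determined by the labels of $e$ and its faces. Then with probability $1-o(1)$:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item every $e_H(\cA)$ is within $o(n^k)$ of its expectation;
\item the degree of every $(k-2)$-set is within $o(n^2)$ of its expectation;
\item the degree of every $(k-1)$-set is within $o(n)$ of its expectation given its own label.
\end{enumerate}
\end{lemma}

\begin{proof}
The label of a $(k-1)$-set changes $e_H(\cA)$ by $O(n)$, and that of a $k$-set changes it by $O(1)$. By the bounded-differences inequality, a deviation of $\eps n^k$ has probability $\exp(-\Omega(n^{k-1}))$. There are only $2^{O(n^{k-2})}$ families $\cA$, which gives (i). In (ii), there are $O(n)$ labels with effect $O(n)$, and $O(n^2)$ further relevant labels with effect $O(1)$. In (iii), the degree is conditionally a sum of independent indicators. In both cases the failure probability is $\exp(-\Omega(n))$, and a union bound applies.
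\end{proof}

\subsection{A space barrier}

The first construction is a $k$-uniform, two-sided version of the two-part barrier in~\cite{LWZ,Shu}.

\begin{construction}\label{con:space}
Let $0<p\le p_0$ and $y:=\min\{p,1/k\}$. Partition an $n$-set into $X$ and $Y$ with $|Y|=\lceil yn\rceil-1$. Colour each $(k-1)$-subset of $X$ blue with probability $p$ and red otherwise. Making all choices independently, let $H$ contain
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item each $k$-subset of $X$ with all faces red, with probability $p/(1-p)^k\le1$;
\item every set $S+v$ with $S\subseteq X$ blue and $v\in Y$;
\item each $k$-set with at least two vertices in $Y$, with probability $p$.
\end{enumerate}
\end{construction}

\begin{proposition}\label{prop:space}
With probability $1-o(1)$, this $k$-graph is $(p,o(1))$-quasirandom and satisfies $\rd_{k-1}(H)\ge y-o(1)$. It has no tight Hamilton cycle.
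\end{proposition}

\begin{proof}
Every $k$-set is an edge with probability exactly $p$. Up to $o(1)$, the expected relative degree is $(1-y)p/(1-p)\ge p$ for a red set, $y$ for a blue set, and $p$ for a $(k-1)$-set meeting $Y$. Now apply Lemma~\ref{lem:conc}.

An edge inside $X$ shares no face with an edge meeting $Y$. Hence all $n$ edges of a tight Hamilton cycle would meet $Y$, giving $n\le k|Y|<n$.
\end{proof}

\subsection{Propagation barriers}

The next construction is due to Ara\'ujo, Piga and Schacht~\cite[Construction~1 and Remark~2.3]{APS2}.

\begin{construction}\label{con:prop}
Colour the $(k-1)$-subsets of an $(n-2)$-set $W$ red and blue, and add two vertices $x_{\rm R},x_{\rm B}$. The edges are the $k$-subsets of $W$ whose faces all have the same colour, the sets $S+x_{\rm R}$ with $S$ red, the sets $S+x_{\rm B}$ with $S$ blue, and all $k$-sets containing both new vertices.
\end{construction}

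For large $n$ there is no tight Hamilton cycle. Indeed, on the longer arc from $x_{\rm R}$ to $x_{\rm B}$, the first $k-1$ internal vertices would form a red set. The colour would propagate along the arc, whereas the last $k-1$ internal vertices must form a blue set.

\begin{proposition}\label{prop:prop}
Let $0<\rho\le1/2$ and $0<p\le\varphi(\rho)$. There are $(p,o(1))$-quasirandom $k$-graphs $H$ with no tight Hamilton cycle and $\rd_{k-2}(H)\ge\min\{p,\rho\}-o(1)$. If $p=\varphi(\rho)$, they also satisfy $\rd_{k-1}(H)\ge\rho^{k-1}-o(1)$.
\end{proposition}

\begin{proof}
In Construction~\ref{con:prop}, colour sets red independently with probability $\rho$, and keep each edge inside $W$ with probability $p/\varphi(\rho)$. Every $k$-subset of $W$ is then an edge with probability $p$, and every other $k$-set with probability at least $\rho$. If $p=\varphi(\rho)$, then a $(k-1)$-subset of $W$ of either colour is extended by a given further vertex of $W$ with probability at least $\rho^{k-1}$. Apply Lemma~\ref{lem:conc}.
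\end{proof}

\begin{corollary}[Lower bounds]\label{cor:lower}
The values in Theorem~\ref{thm:qr} are lower bounds for the quasirandom thresholds. Hence all lower bounds in Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
For $d=k-1$, use Proposition~\ref{prop:space} if $p\le p_0$, and Proposition~\ref{prop:prop} with $\rho=a(p)$ otherwise. For $d\le k-2$, use Proposition~\ref{prop:prop} with $\rho=p_1$ if $p\le p_1$, and with $\rho=a(p)$ otherwise. The last assertion follows from~\eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:linear}]
Define $\rho\le1/3$ by $\rho^{k-2}=3^{-k}k^{-3}(1-p)$, and take a random graph on $W$ with edge probability $\rho$. Colour a $(k-1)$-set red if it contains a spanning copy of $K_{1,k-2}$ or $K_{2,k-3}$, and blue otherwise. Apply Construction~\ref{con:prop}.

Since $2(k-3)\ge k-2$, a set is red with probability at most $\binom k2\rho^{k-2}$. So each $k$-subset of $W$ is an edge with probability at least $p$. For a product of vertex sets, the bounded-differences inequality bounds the probability of a deviation of $\eps n^k$ by $\exp(-\Omega(n^2))$. There are $2^{kn}$ products, so $H$ is linearly $(p,o(1))$-dense with probability $1-o(1)$.

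Every face of a copy of $K_{2,k-2}$ is red, and every $(k-1)$-set with an isolated vertex is blue. Thus a red set is extended by all common neighbours of at most $k-2$ of its vertices, and a blue set by all vertices with no neighbour in it. Likewise, for a $(k-2)$-set $T\subseteq W$, the set $T+x_{\rm R}$ is extended by the common neighbours of $T$, and $T+x_{\rm B}$ by the vertices with no neighbour in $T$. As $(1-\rho)^{k-1}\ge\rho^{k-2}$, Chernoff's inequality gives $\rd_{k-1}(H)\ge\rho^{k-2}-o(1)$.
\end{proof}

\section{The upper-bound reduction}\label{sec:red}

A \emph{tight component} is a maximal set of edges that is connected under the relation of sharing a face. Its \emph{shadow} $\partial C$ is the set of faces of its edges. Distinct components have disjoint shadows. A \emph{closed tight walk of order $r$} is a cyclic sequence of $r$ vertices, with repetitions allowed, in which any $k$ consecutive vertices form an edge. A \emph{perfect fractional matching} is a non-negative weighting of the edges with total weight one at each vertex.

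\begin{definition}[\cite{LS}]
A \emph{Hamilton framework} for a family $\cP$ of $s$-vertex $k$-graphs assigns to each $G\in\cP$ a subgraph $\cF(G)$ such that
\begin{enumerate}[label=\textup{(F\arabic*)},nosep]
\item $\cF(G)$ is a tight component covering every vertex of $G$;
\item $\cF(G)$ has a perfect fractional matching;
\item $\cF(G)$ has a closed tight walk of order $1$ modulo $k$;
\item $\cF(J-x)\cup\cF(J-y)$ is tightly connected whenever $x\ne y$ are vertices of a $k$-graph $J$ with $J-x,J-y\in\cP$.
\end{enumerate}
\end{definition}

The following is the case of tight cycles in the general hypergraph bandwidth theorem.

\begin{theorem}[Lang and Sanhueza-Matamala~\cite{LS}]\label{thm:LS}
Let $s\ge2k$, let $\cP$ be a family of $s$-vertex $k$-graphs with a Hamilton framework, and let $H$ be a sufficiently large $k$-graph. Suppose that, for each $2k$-set $R\subseteq V(H)$, a uniformly random $s$-set $S\supseteq R$ satisfies $H[S]\in\cP$ with probability at least $1-1/s^2$. Then $H$ has a tight Hamilton cycle.
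\end{theorem}

We need to know that our hypotheses pass to random subsets. The proof combines weak regularity~\cite{FK} with the standard Cauchy--Schwarz characterisation of quasirandomness; see~\cite{Towsner}.

\begin{lemma}[Inheritance]\label{lem:inherit}
For $p,\nu>0$ and $\alpha<\alpha'$ there is $\mu>0$ such that the following holds for all large $s$ and all $n$ large in terms of $s$. Let $H$ be an $n$-vertex $(p,\mu)$-dense $k$-graph with $\rd_d(H)\ge\alpha'$, and let $R$ be a $2k$-set. For a random $s$-set $S\supseteq R$, with probability at least $1-1/s^2$, the $k$-graph $H[S]$ is $(p,\nu)$-dense and $\rd_d(H[S])\ge\alpha$.
\end{lemma}

\begin{proof}
We add $s-2k$ independent uniform vertices to $R$ and view $H[S]$ as a $k$-graph on $[s]$. The probability of a repetition tends to zero as $n\to\infty$. Given $d$ distinct entries, their relative degree has expectation at least $\alpha'-O(1/s)$, and each other entry affects it by $O(1/s)$. The bounded-differences inequality and a union bound show that, apart from repetitions, the degree condition fails with probability $e^{-\Omega(s)}$.

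Put $V=V(H)$. For $f:V^k\to[-1,1]$, let $\|f\|$ be the maximum of $|\E_x f(x)\prod_{I\in\cQ}g_I(x_I)|$ over all $g_I:V^I\to[-1,1]$. For $\omega\in\{0,1\}^{\cQ}$, let $\omega|i$ be its restriction to $\{I:i\notin I\}$. With independent uniform vertices $x_{i,\omega|i}$, put
\[
 \Lambda(f):=\E\prod_{\omega\in\{0,1\}^{\cQ}}f(x_{1,\omega|1},\dots,x_{k,\omega|k}),\qquad L:=2^{|\cQ|}.
\]
Then $\|f\|^L\le\Lambda(f)\le\|f\|$. For the first inequality, apply Cauchy--Schwarz once for each $I$, doubling the variables in positions outside $I$ and discarding the copies of $g_I$. For the second, fix all variables except those in the factor $\omega=0$. A factor with $\omega_I=1$ then depends only on the positions in $I$.

Fix a small $\eps>0$. Partitions of the sets $V^I$ divide $V^k$ into cells of the form $\cK(\cA)$. Let $h_0$ be the average of $\one_H$ on each cell. If $\|\one_H-h_0\|>\eps$, this is witnessed by $\pm1$-valued functions $g_I$, and refining by them increases $\E h_0^2$ by at least $\eps^2$. Hence we reach $\|\one_H-h_0\|\le\eps$ with at most $M=M(k,\eps)$ cells. Put $h:=\max\{h_0,p\}$. The density condition on each cell gives $\E(h-h_0)\le M\mu\le\eps$, so $f:=\one_H-h$ has $\|f\|\le2\eps$.

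Let $Z\ge0$ be least such that $H[S]$ is $(p,Z)$-dense, and let $f_S$ be the restriction of $f$ to the sample. Since $h\ge p$, we have $Z\le\|f_S\|$. Therefore
\[
 (\E Z)^L\le\E\Lambda(f_S)\le\Lambda(f)+O(1/s)\le2\eps+O(1/s)\le(\nu/2)^L .
\]
One entry affects $Z$ by at most $k/s$, so $Z>\nu$ has probability $e^{-\Omega(s)}$.
\end{proof}

From now on, $a=a(p)$, and we work in one of three regimes:
\begin{enumerate}[label=\textup{(\Roman*)},nosep]
\item $d=k-1$, $p\ge1/k$ and $\alpha>1/k$;
\item $d=k-1$, $p>p_0$ and $\alpha>a^{k-1}$;
\item $d=1$, $p>p_1$ and $\alpha>a$.
\end{enumerate}

\begin{theorem}[Local framework theorem]\label{thm:local}
In each regime there is $\nu>0$ such that, for all large $s$, the family of $s$-vertex $(p,\nu)$-dense $k$-graphs $G$ with $\rd_d(G)\ge\alpha$ has a Hamilton framework.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:qr}]
Let $\alpha'$ exceed the value claimed in Theorem~\ref{thm:main}, and choose $\alpha$ strictly between the two. If $d\le k-2$, we may assume $d=1$, since $\rd_1\ge\rd_d$. We are then in one of the regimes. Theorem~\ref{thm:local}, Lemma~\ref{lem:inherit} and Theorem~\ref{thm:LS} give $\thr_{k,d}(p)\le\alpha'$. The remaining assertions follow from~\eqref{eq:trivial} and Corollary~\ref{cor:lower}.
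\end{proof}

As in~\cite{Shu}, we verify (F2) through normalised covers.

\begin{lemma}\label{lem:cover}
If a $k$-graph has no perfect fractional matching, then there is a $[0,1]$-valued vertex weighting $\psi$ with minimum $0$, average less than $1/k$, and sum at least $1$ on every edge.
\end{lemma}

\begin{proof}
Linear-programming duality gives a non-negative weighting $\psi_0$ with the last two properties. If its minimum is $t$, take $\psi:=\min\{1,(\psi_0-t)/(1-kt)\}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:linear}]
Put $\eps:=2(1-p)$. We show that $\thr^{\rm lin}_{k,1}(p)\le20k^4\eps$, and we may assume $20k^4\eps<1$. By the bounded-differences inequality, edge density and minimum degree pass to random subsets as in Lemma~\ref{lem:inherit}. So it suffices to find a framework for the $s$-vertex $k$-graphs $G$ with edge density at least $1-\eps$ and $\rd_1(G)\ge10k^4\eps$, for large $s$.

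In a random sequence of $2k-2$ distinct vertices, all $k-1$ intervals of length $k$ are edges with probability at least $1-(k-1)\eps$. Fixing the first $k-1$ vertices suitably, we find a component $F=\cF(G)$ whose shadow has density at least $1-k\eps$. Hence $F$ has edge density at least $1-(k+1)\eps$, and $\rd_1(F)\ge9k^4\eps$. This gives (F1). It also gives a complete $k$-graph on $k+1$ vertices, and so (F3). The two shadows in (F4) intersect, so (F4) holds.

At most $3k^2\eps s$ vertices have relative degree below $1-1/(2k)$ in $F$. They can be covered greedily by a matching, because the vertices of such a matching meet at most a $3k^4\eps$ fraction of the $(k-1)$-sets. The rest of $F$ has minimum relative degree at least $1-2/(3k)$. If it had a weighting as in Lemma~\ref{lem:cover}, then Markov's inequality would bound the relative degree of a vertex of weight zero by $1-1/k+o(1)$. This contradiction proves (F2).
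\end{proof}

\section{Limit tools}\label{sec:tools}

\subsection{Scalar inequalities}

Put $q:=(1-a)^k=p-a^k$. Since $\varphi(1/3)=(2^k+1)/3^k<1/k\le p$, we have $a<1/3$, and so $p<(1+2^{-k})q$. Also $p\le a^2+(1-a)^2<1-a$. Thus
\begin{equation}\label{eq:const}
 a<\frac13,\qquad q>\frac1{k+1},\qquad a<1-p .
\end{equation}
For $u\in[0,1]^k$, let $\Phi(u):=\prod_iu_i+\prod_i(1-u_i)$, and let $\bar u$ be the mean of the entries. By AM--GM, $\Phi(u)\le\varphi(\bar u)$. Hence a vector with $\Phi(u)\ge p$ has $\bar u\le a$ or $\bar u\ge1-a$. We call such a vector \emph{low} or \emph{high}, respectively. The map $u\mapsto1-u$ exchanges the two kinds.

\begin{lemma}\label{lem:scalar}
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $u$ is low, then $\prod_i(1-u_i)\ge q$ and every $u_i\le1-p$. If $u$ is high, then $\prod_iu_i\ge q$ and every $u_i\ge p$.
\item If $u$ is low and $u_i\le u_1+\eps$ for all $i$, then $\prod_{i\ge2}u_i\le(a+\eps)^{k-1}$.
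\item Let finitely many vectors $u_c\in[0,1]^k$ satisfy $\sum_cu_c=(1,\dots,1)$ and $\sum_c\prod_iu_{c,i}\ge p$. Then there is a unique \emph{dominant} index $c^*$ such that $\sum_{c\in\Gamma}u_c$ is high when $c^*\in\Gamma$ and low otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry, assume $u$ is low. Then $\prod_iu_i\le a^k$, which gives the product bound. Suppose $u_1>1-p>a$, and let $t\le a$ be the mean of the other entries. Then
\[
 \Phi(u)\le u_1t^{k-1}+(1-u_1)(1-t)^{k-1}.
\]
The right side is convex in $t$. At $t=0$ it equals $1-u_1<p$. At $t=a$ it is less than $\varphi(a)=p$, because $u_1>a$. This is a contradiction.

(ii) The mean $t$ of $u_2,\dots,u_k$ satisfies $kt-\eps\le\sum_iu_i\le ka$. Apply AM--GM.

(iii) Every partial sum has $\Phi\ge p$, so it is low or high. Add the vectors one at a time. At some step the mean increases by at least $1-2a>a$, so the vector $u_{c^*}$ added at that step is high. Sums containing it have mean at least $1-a$, and the others have mean at most $a$.
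\end{proof}

\begin{lemma}\label{lem:split}
If $j,l\ge2$, $j+l=k+1$ and $t\in[0,1]$, then $\min\{t^l,(1-t)^j\}\le1/(k+1)$.
\end{lemma}

\begin{proof}
By symmetry, let $j\le l$. Suppose the claim fails, and put $N:=k+1\ge5$ and $x:=(1-t)/t$. Then $(1+x)^l<N$ and $(1+1/x)^j<N$. If $j\ge3$, then Cauchy--Schwarz applied to the first three terms of the binomial expansions gives
\[
 N>1+\sqrt{jl}+\sqrt{\tbinom j2\tbinom l2}\ge1+j+l,
\]
which is false. If $j=2$, then $x>1/(\sqrt N-1)$, so $lx>\sqrt N$. For $l\ge4$ we get $(1+x)^l\ge(1+lx/4)^4\ge(lx)^2>N$. For $l=3$ we have $x>0.8$ and $(1+x)^3>5=N$. Both are contradictions.
\end{proof}

\subsection{Ultraproducts}

Call a sequence $(G_m)$ of $k$-graphs \emph{admissible} if $|V(G_m)|\to\infty$, each $G_m$ is $(p,o(1))$-dense, and $\rd_d(G_m)\ge\alpha-o(1)$. Fix such a sequence and a non-principal ultrafilter on $\mathbb N$. Limits and the phrase ``for most $m$'' refer to this ultrafilter. Let $X$ be the ultraproduct of the vertex sets, and let $G\subseteq X^k$ be the ultraproduct of the sets of ordered edges.

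We use the following standard facts; see~\cite{ElekSzegedy}. Each $X^j$ carries a probability measure $\lambda$, the Loeb measure, which is invariant under permuting coordinates. Uniformly bounded functions on $V(G_m)^j$ have a measurable limit on $X^j$, whose integral is the limit of their averages. Every measurable set differs from an ultraproduct of sets by a null set. Fubini's theorem holds for these measures. Tuples with repeated entries form a null set, so we regard symmetric functions as functions of sets.

For $j\in\{k-1,k\}$, let $\cB_j$ be the $\sigma$-algebra on $X^j$ generated by the null sets and the measurable sets that depend on at most $k-2$ coordinates. For bounded $f$ on $X^{k-1}$, put $\tilde f:=\E(f\mid\cB_{k-1})$. For $x\in X^k$, let $x_{-i}$ be obtained by deleting the $i$th entry.

\begin{lemma}[Counting]\label{lem:count}
If $f_1,\dots,f_k$ are bounded measurable functions on $X^{k-1}$, then
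\[
 \E\Bigl(\prod_if_i(x_{-i})\Bigm|\cB_k\Bigr)=\prod_i\tilde f_i(x_{-i}).
\]
Moreover, $\E(\one_G\mid\cB_k)\ge p$ almost everywhere.
\end{lemma}

\begin{proof}
Let $K$ be an ultraproduct of sets of the form $\cK(\cA)$. Finite disjoint unions of such sets form an algebra, which generates $\cB_k$ up to null sets. It is therefore enough to check both assertions after integration over $K$. The second is then the density condition. For the first, replace $f_i$ by $\tilde f_i$ for one $i$ at a time. Once $x_i$ is fixed, $\one_K$ and all the other factors are $\cB_{k-1}$-measurable functions of $x_{-i}$, so the integral does not change.
\end{proof}

\subsection{Component colours}

Partition the $(k-1)$-sets of $G_m$ into the shadows of the tight components and singletons for the sets in no edge. Each class of density at least $p/3$ is one \emph{colour}. Merge the other classes greedily into colours of density less than $2p/3$, all but at most one having density at least $p/3$. The number of colours is bounded, and by allowing empty colours we make it independent of $m$. All faces of an edge have the same colour, and a colour of density at least $2p/3$ is the shadow of a single component.

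For a set $\Gamma$ of colours, let $f_\Gamma$ be the indicator of their union in $X^{k-1}$. Put $u_\Gamma:=\tilde f_\Gamma$, chosen symmetric, and write $u_c$ for $u_{\{c\}}$. Since $\one_G(x)\le\sum_c\prod_if_c(x_{-i})$, Lemma~\ref{lem:count} gives
\[
 \sum_c\prod_iu_c(x_{-i})\ge p\qquad\text{almost everywhere.}
\]
By Lemma~\ref{lem:scalar}(iii), almost every $k$-set $e$ has a dominant colour $\kappa(e)$. The values of $u_\Gamma$ on the faces of $e$ form a high vector if $\kappa(e)\in\Gamma$, and a low vector otherwise. We say that $e$ is high or low \emph{for $u_\Gamma$}.

For a symmetric function $f$ on $X^{k-1}$, put
\[
 K_f(S):=\int\prod_{v\in S}f(S-v+z)\,d\lambda(z).
\]

\begin{lemma}[Codegree inheritance]\label{lem:codeg}
In regimes \textup{(I)} and \textup{(II)}, almost every $S$ with $u_\Gamma(S)>0$ satisfies $K_{u_\Gamma}(S)\ge\alpha$.
\end{lemma}

\begin{proof}
Write $f=f_\Gamma$ and $u=u_\Gamma$. For every bounded $h$ on $X^{k-1}$, Lemma~\ref{lem:count} gives $\int hK_f=\int\tilde hK_u=\int hK_u$. Hence $K_f=K_u$ almost everywhere, and $K_u$ is $\cB_{k-1}$-measurable. The codegree condition gives $K_f\ge\alpha$ wherever $f=1$. So the set $Z=\{K_u<\alpha\}\in\cB_{k-1}$ satisfies $\int_Zu=\int_Zf=0$.
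\end{proof}

\section{The local Hamilton framework}\label{sec:local}

\begin{theorem}[Canonical component theorem]\label{thm:can}
For every admissible sequence there is a colour $g$ which, for most $m$, is the shadow of a tight component $F_m$ of $G_m$, and for which the following hold. Write $u:=1-u_g$, and put $D(T):=\int u(T+y)\,d\lambda(y)$ for $T\in X^{k-2}$.
\begin{enumerate}[label=\textup{(C\arabic*)},nosep]
\item $u\le1-p$ almost everywhere.
\item In regimes \textup{(I)} and \textup{(II)}, $D=0$ on a set of positive measure. In regime \textup{(III)}, $\int u\le a$.
\item For most $m$, $F_m$ has a closed tight walk of order $1$ modulo $k$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:can}. Let $F$ be the ultraproduct of the $F_m$. Functions of $T$ are $\cB_{k-1}$-measurable, so
\begin{equation}\label{eq:D}
 \lambda\{y:T+y\notin\partial F\}=D(T)\qquad\text{for almost every }T.
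\end{equation}

\begin{lemma}[Spanning]\label{lem:span}
For every $x\in X$, the link $\{S:S+x\in F\}$ has positive measure. In particular, $F_m$ covers every vertex of $G_m$ for most $m$.
\end{lemma}

\begin{proof}
An edge with a face in $\partial F$ belongs to $F$. In regime (III), the link of $x$ in $G$ has measure at least $\alpha>a$, while the complement of $\partial F$ has measure at most $a$.

In the other regimes, consider a $(k-2)$-set $T\not\ni x$ that satisfies~\eqref{eq:D} with $D(T)=0$. The vertices $y$ with $T+x+y\in G$ have measure at least $\alpha$, and almost all of them satisfy $T+y\in\partial F$. By (C2), such sets $T$ have positive measure.

If $F_m$ missed a vertex $x_m$ for most $m$, the corresponding point of $X$ would have an empty link.
\end{proof}

\begin{lemma}[Fractional matching]\label{lem:match}
For most $m$, $F_m$ has a perfect fractional matching.
\end{lemma}

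\begin{proof}
Otherwise, the weightings from Lemma~\ref{lem:cover} have a limit $\psi:X\to[0,1]$. It satisfies $\int\psi\le1/k$, has sum at least $1$ on every edge of $F$, and vanishes at some $x\in X$. Each set in the link of $x$ contains a vertex of weight at least $1/(k-1)$. By Lemma~\ref{lem:span}, such vertices have positive measure. Consequently $Z:=\{\psi<1/k\}$ has positive measure. It contains no edge of $F$.

In regimes (II) and (III) we have $(1-p)^k<p$. All faces of an edge of $G$ inside $Z$ lie outside $\partial F$. Thus Lemma~\ref{lem:count} and (C1) give the contradiction
\[
 p\,\lambda(Z)^k\le\lambda(G\cap Z^k)\le\int_{Z^k}\prod_iu(x_{-i})\le(1-p)^k\lambda(Z)^k .
\]

In regime (I), let $t<1/k$ be the essential infimum of $\psi$, and let $\eps>0$ be small. By (C1), some member of $\partial F$ lies inside $\{\psi<t+\eps\}$. Its neighbours have measure at least $\alpha$ and weight at least $1-(k-1)(t+\eps)$. Letting $\eps\to0$, we obtain $\int\psi\ge t+\alpha(1-kt)>1/k$, again a contradiction.
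\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For a tight component $C$ of an $s$-vertex $k$-graph, let $\sigma(C)$ be the average of $\min\{p,\deg_{\partial C}(T)/s\}$ over all $(k-2)$-sets $T$. Let $\cF$ select a component with maximum $\sigma$.

Consider any admissible sequence. By (C1) and~\eqref{eq:D}, we have $\lim\sigma(F_m)=p$. If $C_m\ne F_m$ are components, then
\[
 \lim\sigma(C_m)\le\int\min\{p,D\}<p
\]
by (C2), using $a<p$ in regime (III). Hence $\cF(G_m)=F_m$ for most $m$. Moreover, any sequence of components along which $\sigma$ tends to $p$ agrees with $\cF(G_m)$ for most $m$.

Suppose the theorem is false. Then one fixed property among (F1)--(F4) fails for $\cF$ along a sequence with $\nu\to0$ and $s\to\infty$. The witnesses form admissible sequences. Lemma~\ref{lem:span}, Lemma~\ref{lem:match} and (C3) exclude the first three properties.

Suppose that (F4) fails for $J_m,x_m,y_m$. The sequence $J_m-x_m-y_m$ is also admissible, so $C_m:=\cF(J_m-x_m-y_m)$ has $\lim\sigma(C_m)=p$. The component of $J_m-x_m$ containing $C_m$ also has limiting value $p$. It is therefore $\cF(J_m-x_m)$ for most $m$. Likewise $C_m\subseteq\cF(J_m-y_m)$. The two selected components share an edge, a contradiction.
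\end{proof}

\section{Proof of the canonical component theorem}\label{sec:can}

We call a finite subset of $X$ \emph{generic} if all its tuples of distinct vertices satisfy the almost-everywhere statements in use. Let $W_N$ be the set of entries of a random point of $X^N$. It is generic almost surely.

\subsection{Pockets and the main colour: (C1)}

\begin{lemma}\label{lem:one}
In a generic $(k+1)$-set $W$, all but at most one of the $k$-subsets have the same dominant colour.
\end{lemma}

\begin{proof}
Otherwise there is a set $\Gamma$ of colours for which $P:=\{v\in W:\kappa(W-v)\in\Gamma\}$ has size $j\ge2$ and its complement has size $l\ge2$. Let $t$ be the mean of $u_\Gamma(W-v-w)$ over $v\in P$ and $w\in W\setminus P$. For $v\in P$, the set $W-v$ is high for $u_\Gamma$, so $\prod_{w\notin P}u_\Gamma(W-v-w)\ge q$. Multiplying over $v$ and applying AM--GM gives $t^l\ge q$. The low sets give $(1-t)^j\ge q$ in the same way. This contradicts Lemma~\ref{lem:split} and~\eqref{eq:const}.
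\end{proof}

We extend $\kappa$ to larger generic sets by majority, much as one extends a Boolean function of low sensitivity~\cite{GNSTW}. For $|U|\ge k+1$, let $\kappa(U)$ be the colour taken by $\kappa(U-v)$ for all but at most one $v\in U$.

This colour exists for $|U|=k+1$ by Lemma~\ref{lem:one}. Suppose that $|U|=N\ge k+2$ and that it exists for smaller sets. If $\kappa(U-v)\ne\kappa(U-w)$, then $\kappa(U-v-w)$ differs from one of these two colours. For each $v$, at most one $w$ has $\kappa(U-v-w)\ne\kappa(U-v)$. So at most $N$ pairs $\{v,w\}$ have $\kappa(U-v)\ne\kappa(U-w)$. If no colour occurred at least $N-1$ times, there would be at least $2(N-2)>N$ such pairs. Hence $\kappa(U)$ is well defined.

A \emph{pocket} of $U$ is a maximal set $P\subseteq U$ with $|P|\ge k$ and $\kappa(P)\ne\kappa(U)$. Pockets are proper subsets, and each $k$-subset of $U$ whose colour is not $\kappa(U)$ lies in one. They play the role of the pockets in~\cite{Shu}.

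\begin{lemma}[Pocket structure]\label{lem:pocket}
Let $U$ be generic with $|U|\ge k$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $P$ is a pocket, $S\subseteq P$ is a $(k-1)$-set and $v\in U\setminus P$, then $\kappa(S+v)=\kappa(U)$.
\item Distinct pockets share at most $k-2$ vertices.
\item Every $(k-1)$-set $S\subseteq U$ satisfies $u_{\kappa(U)}(S)\ge p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first show that if $|W|\ge k+1$ and $\kappa(W-v)\ne\kappa(W)$, then every $k$-set $e$ with $v\in e\subseteq W$ has colour $\kappa(W)$. For $|W|=k+1$ this is the definition. Otherwise $|W\setminus e|\ge2$, so some $w\in W\setminus e$ satisfies $\kappa(W-v-w)=\kappa(W-v)$. Also $\kappa(W-w)=\kappa(W)$, since $v$ is the only exception in $W$. Now apply induction to $W-w$. By maximality of $P$ we have $\kappa(P+v)=\kappa(U)\ne\kappa(P)$, so (i) follows with $W=P+v$.

(ii) Suppose that distinct pockets $P,P'$ share a $(k-1)$-set $S$. Choose $v\in P'\setminus P$. By (i), $\kappa(S+v)=\kappa(U)\ne\kappa(P')$, so $S+v$ lies in a pocket $Q$ of $P'$. Choose $y\in P'\setminus Q$. By (i) for $Q$, we have $\kappa(S+y)=\kappa(P')\ne\kappa(U)$. By (i) for $P$, this forces $y\in P$. For $w\in S$, the set $S-w+v+y$ now has colour $\kappa(P')$ by (i) for $Q$, and colour $\kappa(U)$ by (i) for $P$. This is impossible.

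(iii) Some $k$-set containing $S$ has colour $\kappa(U)$. This follows from (i) if $S$ lies in a pocket, and otherwise every extension of $S$ in $U$ will do. Apply Lemma~\ref{lem:scalar}(i).
\end{proof}

\begin{proof}[Proof of \textup{(C1)}]
Suppose that $\{u_c<p\}$ has positive measure for every colour $c$. For large $N$, with positive probability, $W_N$ contains a member of each of these sets. This contradicts Lemma~\ref{lem:pocket}(iii). Hence some colour $g$ has $u_g\ge p$ almost everywhere. Its measure is at least $p$, so it is the shadow of a single component for most $m$.
\end{proof}

\subsection{Sets that see only the main colour: (C2)}

The next lemma explains why two pockets are no obstruction when $k\ge4$.

\begin{lemma}[Covering lemma]\label{lem:covering}
Let $\Gamma$ be a set of colours and let $\gamma>0$. Call a $(k-1)$-set $S$ \emph{rich} if $\lambda\{z:\kappa(S+z)\in\Gamma\}\ge\gamma$. Suppose that $\lambda\{y:T+y\text{ is rich}\}\ge\gamma$ for almost every $(k-2)$-set $T$. Then $\kappa(W_N)\in\Gamma$ with probability $1-o(1)$ as $N\to\infty$, and $u_\Gamma\ge p$ almost everywhere.
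\end{lemma}

\begin{proof}
By Chernoff's inequality and a union bound, with probability $1-o(1)$ every $(k-2)$-subset $T$ of $W=W_N$ lies in a $(k-1)$-set $S\subseteq W$ having at least $\gamma N/2$ extensions in $W$ with colour in $\Gamma$. Suppose this holds but $\kappa(W)\notin\Gamma$. Each of these extensions lies in a pocket. By Lemma~\ref{lem:pocket}(ii), it is the same pocket for all extensions of $S$. So every $T$ lies in a \emph{large} pocket, meaning one with at least $\gamma N/2$ vertices.

Pockets pairwise share at most $k-2$ vertices. For large $N$ there are therefore at most $4/\gamma$ large pockets, and each has a vertex lying in no other large pocket. The large pockets cover $W$ and are proper subsets, so there are at least two. Since $k-2\ge2$, some $T$ contains such private vertices of two different large pockets. This $T$ lies in no large pocket, a contradiction.

By Lemma~\ref{lem:pocket}(iii), it follows that $u_\Gamma\ge p$ on all $(k-1)$-subsets of $W_N$ with probability $1-o(1)$. Hence $u_\Gamma\ge p$ almost everywhere.
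\end{proof}

\begin{proof}[Proof of \textup{(C2)}]
\emph{Regime \textup{(III)}.} Suppose a generic $(k+1)$-set $W$ has $c:=\kappa(W-v)\ne\kappa(W)$. Each face of $W-v$ lies in another $k$-subset of $W$, which is low for $u_c$. So $u_c\le1-p<1-a$ on every face of $W-v$, although $W-v$ is high for $u_c$. This is impossible. Hence $\kappa$ is constant on the $k$-subsets of every generic set. Applying this to $W_{2k}$ shows that $\kappa$ is constant almost everywhere. The constant is $g$, because $u_g\ge p>a$. Almost every $k$-set is thus low for $u$, and integration gives $\int u\le a$.

\medskip
In the other two regimes, suppose for a contradiction that $D>0$ almost everywhere. We have $K_u(T+y)\le D(T)$, so Lemma~\ref{lem:codeg} gives
\begin{equation}\label{eq:support}
 \lambda\{y:u(T+y)>0\}\ge D(T)\ge\alpha\qquad\text{for almost every }T.
\end{equation}
Let $\Gamma_0$ be the set of colours other than $g$, so that $u=u_{\Gamma_0}$.

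\medskip
\emph{Regime \textup{(I)}.} The product of $k-1$ entries of a low vector is at most
\[
 \Bigl(\frac{ka}{k-1}\Bigr)^{k-1}<\Bigl(\frac49\Bigr)^{k-1}<\frac1k .
\]
By Lemma~\ref{lem:codeg}, for any $\Gamma$ and almost every $S$ with $u_\Gamma(S)>0$, the vertices $z$ with $\kappa(S+z)\in\Gamma$ have measure at least $\alpha-1/k$. Lemma~\ref{lem:covering} therefore applies to $\Gamma_0$ by~\eqref{eq:support}, and to $\{g\}$ by (C1). Its two conclusions about $\kappa(W_N)$ are incompatible.

\medskip
\emph{Regime \textup{(II)}.} Put
\[
 w:=\frac{q(1-p)}p,\qquad \beta:=\frac{1-w}q-1=\frac{a^k}{pq}\le k(k+1)a^k .
\]
If a generic $k$-set is high for $u$, then Lemma~\ref{lem:scalar}(i) and (C1) show that each face has value at least $q/(1-p)^{k-1}$. This exceeds $w$, since $(1-p)^k<p$.

If $(u_1,\dots,u_k)$ is low and $u_1\ge w$, then
\[
 1+\sum_{i\ge2}u_i\le\prod_{i\ge2}(1-u_i)^{-1}\le\frac{1-w}q,
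\]
so $\sum_{i\ge2}u_i\le\beta$. For $k\ge4$ we have $k(k+1)3^{3/2-k}\le k-2$, and hence $\beta/(k-2)\le a^{3/2}$. Any $k-1$ entries include $k-2$ of $u_2,\dots,u_k$. By AM--GM, their product is at most $a^{3(k-2)/2}\le a^{k-1}$. We record this:
\begin{equation}\label{eq:big}
 \text{if a low vector has an entry at least $w$, any $k-1$ entries have product at most $a^{k-1}$.}
\end{equation}

We claim that almost everywhere $u=0$ or $u\ge w$. The argument adapts the choice of a maximal entry in Shu's scalar lemma~\cite{Shu}. Suppose that the essential supremum $M$ of $u\one_{\{u<w\}}$ is positive. Choose $0<\eps<M$ with $(a+\eps)^{k-1}<\alpha$. The sets $S$ with $M-\eps<u(S)<w$ have positive measure. For almost every such $S$ and almost every $z$, the set $S+z$ is low for $u$. If it has a face of value at least $w$, then~\eqref{eq:big} applies. Otherwise all its faces have value at most $M$, and Lemma~\ref{lem:scalar}(ii) applies. Thus $K_u(S)\le(a+\eps)^{k-1}<\alpha$, contrary to Lemma~\ref{lem:codeg}. This proves the claim.

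By the claim,~\eqref{eq:big} and Lemma~\ref{lem:codeg}, for almost every $S$ with $u(S)>0$ the vertices $z$ with $\kappa(S+z)\in\Gamma_0$ have measure at least $\alpha-a^{k-1}$. Now~\eqref{eq:support} and Lemma~\ref{lem:covering} give $u\ge p$ almost everywhere. The claim then gives $u\ge w$ almost everywhere. Since $\beta\le20/81<(k-1)p$, almost no $k$-set is low for $u$.

So almost every $k$-set is low for $u_g$. Consider the sets $S$ on which $u_g$ is within $\eps$ of its essential supremum. For almost all of them, Lemma~\ref{lem:scalar}(ii) gives $K_{u_g}(S)\le(a+\eps)^{k-1}$. For small $\eps$, this contradicts Lemma~\ref{lem:codeg}.
\end{proof}

In all three regimes,
\begin{equation}\label{eq:dominant}
 \lambda\{e:\kappa(e)=g\}>0 .
\end{equation}
This was shown above in regime (III). In the other regimes, (C2) implies that $u=0$ on a set of positive measure, and a $k$-set with such a face is not high for $u$.

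\subsection{Aperiodicity: (C3)}

Join two ordered edges of $F_m$ if they differ in exactly one position, and call the connected classes \emph{sheets}. The group $S_k$ acts on the sheets by permuting positions. The action is transitive because $F_m$ is tightly connected. Such actions underlie Sankar's description of hypergraphs without tight walks of given lengths~\cite{Sankar}.

It suffices to show that there is only one sheet. Indeed, there is then a sequence $y^0,\dots,y^r$ of successively joined ordered edges from $y^0=(x_1,\dots,x_k)$ to $y^r=(x_k,x_1,\dots,x_{k-1})$. The concatenation $y^0y^1\cdots y^{r-1}x_k$, read cyclically, is a closed tight walk of order $rk+1$.

\begin{lemma}
For most $m$, the component $F_m$ has only one sheet.
\end{lemma}

\begin{proof}
Suppose not. There are at most $k!$ sheets, so we can label them in such a way that the action is the same for most $m$. For a sheet $b$ and $i\in[k]$, let $f_{b,i}$ be the indicator of those $y\in X^{k-1}$ that become a member of $b$ when some vertex is inserted in position $i$. Put $u_{b,i}:=\tilde f_{b,i}$, and let $\tau_i$ be the transposition $(i\ \,i+1)$. Then
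\begin{equation}\label{eq:sheets}
 u+\sum_bu_{b,i}=1,\qquad u_{b,i+1}=u_{\tau_ib,i}.
\end{equation}
Lemma~\ref{lem:count} gives $\prod_iu(x_{-i})+\sum_b\prod_iu_{b,i}(x_{-i})\ge p$ almost everywhere. If $\kappa(x)=g$, then $x$ is low for $u$. So Lemma~\ref{lem:scalar}(i) and (iii) give a \emph{dominant sheet} $b$ of $x$, which satisfies
\begin{equation}\label{eq:sheetprod}
 \prod_iu_{b,i}(x_{-i})\ge q .
\end{equation}
Fix $\eps>0$ with $q-k\eps>1/(k+1)$.

\medskip
\emph{Two homogeneous blocks.} By~\eqref{eq:dominant}, there are arbitrarily large generic sets in which a fixed positive fraction of the $k$-sets have colour $g$. By a theorem of Erd\H os~\cite{Erdos}, these contain complete $k$-partite $k$-graphs of colour $g$ with arbitrarily large parts $A_1,\dots,A_k$. Order their vertices so that $A_1<\dots<A_k$. The \emph{type} of a set records its number of vertices in each part. By the product Ramsey theorem~\cite{GRS}, we can shrink the parts to size $k+1$ so that
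\begin{itemize}[nosep]
\item $k$-sets of the same type have the same dominant colour;
\item on increasing $(k-1)$-tuples of the same type, each $u_{b,i}$ varies by at most $\eps$.
\end{itemize}

Among the $k$-sets of colour $g$ that meet $A_1$ and another part, choose $e$ with $|e\cap A_1|$ maximum. Add a further vertex of $A_1$. The resulting $(k+1)$-set has at least two subsets of the same type as $e$. By Lemma~\ref{lem:one}, all but at most one of its $k$-subsets have colour $g$. If $e$ met two parts other than $A_1$, deleting a vertex from one of them would contradict maximality. So $e$ meets exactly two parts, $A=A_1$ and $B$.

For $1\le j\le k-1$, let $x^j$ be an increasing $k$-tuple with $j$ entries in $A$ and $k-j$ in $B$. For $j\le k-2$, a set with $j+1$ vertices in $A$ and $k-j$ in $B$ contains at least two sets of each of the types of $x^j$ and $x^{j+1}$. By Lemma~\ref{lem:one}, these types have the same colour. Hence every $x^j$ has colour $g$.

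\medskip
\emph{The stabilisers.} Let $b$ be the dominant sheet of $x=x^{k-1}$, and put $v_i:=u_{b,i}(x_{-i})$. For $i\le k-2$, the tuples $x_{-i}$ and $x_{-(i+1)}$ have the same type. By~\eqref{eq:sheets},
\[
 |v_{i+1}-v_i|\le\eps\quad\text{if }\tau_ib=b,\qquad\quad v_i+v_{i+1}\le1+\eps\quad\text{if }\tau_ib\ne b .
\]
Suppose the second case occurs, and put $t:=\max_{i\le k-1}v_i$. Moving from a maximising index across the nearest occurrence of the second case, we find $i\le k-1$ with $v_i\le1-t+k\eps$. Then~\eqref{eq:sheetprod} gives
\[
 q-k\eps\le t^{k-2}(1-t)\le\frac1{k-1}\Bigl(1-\frac1{k-1}\Bigr)^{k-2}\le\frac4{9(k-1)}<\frac1{k+1},
\]
a contradiction. So $b$ is fixed by all permutations of the first $k-1$ positions. Symmetrically, the dominant sheet of $x^1$ is fixed by all permutations of the last $k-1$ positions.

The subgroup $S_{k-1}$ is maximal in $S_k$, and there is more than one sheet. Therefore the sheets can be named $b_1,\dots,b_k$ so that $\pi b_r=b_{\pi(r)}$ for all $\pi\in S_k$. Let $b_{r_j}$ be the dominant sheet of $x^j$. We have shown that $r_1=1$ and $r_{k-1}=k$. So some $1\le j\le k-2$ satisfies $r_j\le j$ and $r_{j+1}>j+1$.

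\medskip
\emph{The contradiction.} Put $h_r:=u_{b_r,k}$ for $r\in[k-1]$. By~\eqref{eq:sheets}, we have $\sum_rh_r\le1$ and
\[
 u_{b_r,i}=h_r\quad(i>r),\qquad u_{b_r,i}=h_{r-1}\quad(i<r).
\]
Let $y$ be an increasing tuple with $j$ entries in $A$ and $k-1-j$ in $B$, and put $t:=h_{r_j}(y)$. Since $r_{j+1}-1\ne r_j$, we have $h_{r_{j+1}-1}(y)\le1-t$. Deleting any of the last $k-j$ entries of $x^j$, or any of the first $j+1$ entries of $x^{j+1}$, gives a tuple of the same type as $y$. Applying~\eqref{eq:sheetprod} to $x^j$ and $x^{j+1}$ yields
\[
 t^{k-j}\ge q-k\eps>\frac1{k+1},\qquad(1-t)^{j+1}\ge q-k\eps>\frac1{k+1}.
\]
This contradicts Lemma~\ref{lem:split}.
\end{proof}

This proves (C3) and completes the proof of Theorem~\ref{thm:can}.

\section{Concluding remarks}

Theorem~\ref{thm:qr} settles the problem for quasirandom $k$-graphs with $k\ge4$. Two questions about the weaker density conditions are not answered here.

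First, a $(p,\mu)$-dense $k$-graph may have minimum relative degree larger than $p$. It therefore makes sense to ask for $\thr_{k,k-1}(p)$ when $p<1/k$, and for $\thr_{k,d}(p)$ when $d\le k-2$ and $p\le p_1$. By monotonicity, our constructions give the lower bounds $1/k$ and $p_1$ in these ranges. We do not claim that they are sharp. For small $p$, a $(k+1)$-set can have several $k$-subsets of exceptional colour, and the pocket structure is lost.

Second, Proposition~\ref{prop:linear} determines $\thr^{\rm lin}_{k,d}(p)$ only up to a factor depending on $k$. Its construction shows that colourings built from random graphs enter the problem for $k\ge4$. It would be interesting to find the asymptotic behaviour of $\thr^{\rm lin}_{k,k-1}(p)/(1-p)$ as $p\to1$.

\end{document}
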